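\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
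\numberwithin{equation}{section}

\begin{document}

\title[The lower central series away from 2 and 3]{The lower central series of a free associative ring away from the primes 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lower central series $L_k$ of a free associative ring, and the two-sided ideals $M_k$ generated by its terms. We prove that, for every $k$, the multilinear parts of the quotients by $L_k$ and by $M_k$ have no $p$-torsion for any prime $p\geq 5$. Thus the lower central series of the associative operad has the same dimensions in all characteristics other than $2$ and $3$. In arbitrary multidegree, we prove that the quotient by $M_k$ has no $p$-torsion when $p\geq5$ and $k\leq 2p(p-2)$; this was known for $k\leq 5$. As applications, we compute the codimensions of all Lie nilpotent varieties in characteristic $p\geq 5$, and their Hilbert series in the above range.
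\end{abstract}
\maketitle

\section{Introduction}
For an associative ring $A$, put $L_1=A$ and $L_{k+1}=[A,L_k]$. These Lie ideals form the \emph{lower central series} of $A$. They generate two-sided ideals $M_k=AL_k$, and the successive quotients are written $B_k=L_k/L_{k+1}$ and $N_k=M_k/M_{k+1}$. Let $A_n(R)$ be the free algebra on $n$ generators over a commutative ring $R$. Its \emph{multilinear part} is spanned by the monomials containing each generator exactly once. The quotients $A_n/L_k$ and $A_n/M_k$ commute with base change, so their dependence on the characteristic is measured by their torsion over $\ZZ$.

The structure theory of these quotients began with \cite{FS} and \cite{EKM}. Bapat and Jordan \cite{BJ} extended it to free algebras in symmetric tensor categories, where everything is governed by the multilinear parts. They also proved a basic inclusion (Theorem \ref{thm:BJ} below), which holds whenever $6$ is invertible. This raises the question of whether any larger prime affects the series.

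The answer has been known only for small $k$. The group $A_n(\ZZ)/M_3$ is torsion-free \cite{BEJKL}. Krasilnikov \cite{Kr} found multilinear $3$-torsion in $N_3$ and $B_3$, and showed that $A_n(\ZZ)/M_4$ has only $3$-torsion; see also \cite{DK1}. Pchelintsev \cite{P} showed that $A_n(\ZZ)/M_5$ has no $p$-torsion for $p\geq5$. Krasilnikov suggested that $A_n(\ZZ)/M_k$ should have only $3$-torsion for all $k$. The computations of \cite{CFZ} agree with this, and it is listed as open in \cite{DK2}. Our first main result settles the multilinear case for all primes $p\geq5$, and treats the Lie ideals as well.

\begin{theorem}\label{thm:multilinear}
For all $n$ and $k$, the multilinear parts of $A_n(\ZZ)/L_k$ and $A_n(\ZZ)/M_k$ have no $p$-torsion for any prime $p\geq 5$. In particular the same holds for $B_k$ and $N_k$.
\end{theorem}

So the representations of symmetric groups which govern the series in \cite{BJ} are defined on free $\ZZ[1/6]$-modules, and the filtrations in characteristic $p\geq5$ are obtained by reduction modulo $p$. The theorem also proves, away from $2$ and $3$, the multilinear case of \cite{BEJKL}, Conjecture 5.2, which predicts that the order of a torsion element of $B_k$ divides its degree in each generator. The prime $3$ must be excluded, by \cite{Kr}. Our second main result allows repeated variables.

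\begin{theorem}\label{thm:range}
Let $p\geq5$ be a prime and let $k\leq 2p(p-2)$. Then $A_n(\ZZ)/M_k$ has no $p$-torsion, for any $n$.
\end{theorem}

For example, only the primes $2$ and $3$ can occur when $k\leq30$. The proofs also give the ranks. Put $w_0=\lfloor (k-1)/2\rfloor$, and let $\mathsf{s}_j$ be the $j$th elementary symmetric function of $1,\ldots,n-1$.

\begin{corollary}\label{cor:codim}
Let $k\geq3$. Over any field of characteristic other than $2$ and $3$, the multilinear part of $A_n/M_k$ has dimension
\[
\sum_{j=0}^{k-2}\mathsf{s}_j+\sum_{w=0}^{w_0-1}\sum_{j\geq k-1}\sum_{i=0}^{w}(-1)^i\binom{n+i-1}{i}\binom{n}{2j-2w+i}\mathsf{s}_{w-i}.
\]
As $n\to\infty$, this is asymptotic to $2^{n-w_0}n^{2w_0-2}/(w_0-1)!$.
\end{corollary}

These dimensions are the codimensions of the variety of Lie nilpotent algebras of class $k-1$. See \cite{H} for references on the cases $k\leq5$ in characteristic zero, and \cite{Gr} for estimates for odd $k$ in characteristic other than $2$ and $3$.

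Let $\psi_d=u_1^d+\cdots+u_n^d$ and $\nu_d=\frac1d\sum_{l\mid d}\mu(d/l)\,t^{-l}$, where $\mu$ is the M\"obius function. Define power series in $t$ and the $u_i$ by
\[
\Pi=\prod_{d\geq1}(1-t^d\psi_d)^{-\nu_d},\qquad
\Xi=\prod_{d\geq1}\Big(1-\frac{t^d(1-q^d)\psi_d}{1-t^dq^{-d}}\Big)^{-\nu_d}.
\]

\begin{corollary}\label{cor:hilbert}
Over a field of characteristic $p\geq5$ with $k\leq 2p(p-2)$, the multigraded Hilbert series of $A_n/M_k$ is the same as in characteristic zero, and equals
\[
\sum_{j=0}^{k-2}[t^j]\,\Pi+\sum_{w=0}^{w_0-1}\sum_{j\geq k-1}[t^wq^{2j-2w}]\,\Xi .
\]
\end{corollary}

The proof has three steps. In Section 2, we reduce the problem to certain subquotients of the free Poisson algebra, and map them to a Poisson superalgebra. This map extends the description of $A/M_3$ by differential forms \cite{FS}. It is also related to the Fedosov product of \cite{CQ} and to the model algebras of \cite{GTS}. In Sections 3 and 4, we show that these subquotients are built from quotients of explicit modules over an exterior algebra. In Section 5, we show that those modules are torsion-free, using the homology of symmetric groups. Sections 6 and 7 deduce the results for $M_k$ and $L_k$, and Section 8 lists what remains open.

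\section{Preliminaries}
\subsection*{Notational conventions}
We fix a prime $p\geq5$ and work over $R=\ZZ_{(p)}$. Let $V$ be a free $R$-module with finite basis $X$, and let $A=T(V)$. All our objects are graded by multidegree in $X$. A multidegree is \emph{square-free} if its entries are $0$ or $1$. Iterated brackets are right-normed, and the Koszul sign rule is always in force. We write $\Lie(n)$ for the multilinear part of the free Lie algebra on $n$ letters, and $\Lie_n(U)=\Lie(n)\ot_{S_n}U^{\ot n}$. Symmetric powers are coinvariants.

\begin{theorem}[\cite{BJ}]\label{thm:BJ}
If $j$ is odd, then $[M_j,L_i]\subset L_{i+j}$ and $M_iM_j\subset M_{i+j-1}$.
\end{theorem}

A proof over any ring containing $1/6$ is given in \cite{AE}, Section 3. The second inclusion goes back to \cite{SS}. Using the identity
\begin{equation}\label{eq:cyclic}
[ab,c]=[a,bc]+[b,ca]
\end{equation}
with $b\in L_i$, we deduce that
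\begin{equation}\label{eq:oddodd}
[M_i,M_j]\subset L_{i+j}\quad\text{if $i$ and $j$ are both odd.}
\end{equation}

Let $F^j\subset A$ be spanned by the products of Lie monomials in $X$ having at least $j$ brackets in total. This is the commutator filtration of \cite{Ka}. By the PBW theorem, $P=\bigoplus_j P_j=\bigoplus_j F^j/F^{j+1}$ is the free Poisson algebra on $V$, and it is a free $R$-module. For $I\subset A$, let $\gr_jI\subset P_j$ be the image of $I\cap F^j$. Note that $M_k\subset F^{k-1}$.

\begin{definition}
Let $J_w=\gr_{2w}M_{2w+1}$ and $J=\bigoplus_w J_w$. We call $w$ the \emph{weight}. Let $\cF^wP_j\subset P_j$ be spanned by the products
\begin{equation}\label{eq:product}
u_0\{u_1,u_2\}\cdots\{u_{2e-1},u_{2e}\}\in P_j,\qquad u_i\in J,\ e\geq0,
\end{equation}
of total weight at least $w$. Put $\cG^e_w=\cF^wP_{2w+e}/\cF^{w+1}P_{2w+e}$ and $\cG^e=\bigoplus_w\cG^e_w$.
\end{definition}

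By Theorem \ref{thm:BJ} and \eqref{eq:oddodd}, $J$ is a subalgebra with $J_0=S(V)$. It is closed under the operation $T(a,b,c)=\{\{a,b\},c\}$, which raises the weight by one. Moreover, the weight $w$ part of $\{J,J\}$ is $\gr_{2w+1}L_{2w+2}$, so it is spanned by brackets $\{a_1,\ldots,a_{2w+2}\}$ with $a_i\in S(V)$.

Every Lie monomial lies in $J$ or in $\{J,J\}$, so $\cF^0P_j=P_j$. Lifting the factors of \eqref{eq:product} and applying Theorem \ref{thm:BJ}, we get
\begin{equation}\label{eq:lift}
\cF^wP_j\subset\gr_jM_{2w+1},\qquad\text{and}\qquad \cF^wP_j\subset\gr_jM_{2w+2}\ \text{ if } j>2w.
\end{equation}

Let $\tP$ be the free Poisson superalgebra over $\QQ$ on even generators $x$ and odd generators $\xi_x$, for $x\in X$. Adjoin an odd element $\epsilon$ with $\epsilon^2=0$, $\{\epsilon,\epsilon\}=-1$ and $\{\epsilon,\tP\}=0$. Let $\varphi:P\to\tP\oplus\epsilon\tP$ be the Poisson homomorphism with $\varphi(x)=x+\epsilon\xi_x$.

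\begin{lemma}\label{lem:model}
If $f\in\gr_jM_{2w+1}$, then every term of $\varphi(f)$ has at least $w$ brackets.
\end{lemma}
\begin{proof}
Let $\widetilde A$ be the free associative superalgebra over $\QQ$ on the $x$ and $\xi_x$, with its commutator filtration $\widetilde F$. Let $C=\widetilde A\oplus\epsilon\widetilde A$, where now $\epsilon^2=-1/2$ and $\epsilon$ supercommutes with $\widetilde A$. Define $\phi:A\to C$ by $\phi(x)=x+\epsilon\xi_x$. Put
\[
C_{2w}=\widetilde F^w+\epsilon\widetilde F^w,\qquad C_{2w+1}=\widetilde F^w+\epsilon\widetilde F^{w+1}.
\]
For $a,b\in\widetilde A$, the supercommutator $[\epsilon a,\epsilon b]$ is a combination of $ab$ and $ba$, while $[\epsilon a,b]=\epsilon[a,b]$. Hence $[C,C_i]\subset C_{i+1}$. As $C_{2w}$ is an ideal, $\phi(M_{2w+1})\subset C_{2w}$.

Now filter $C$ by giving a bracket degree $1$, each $\xi_x$ degree $1/2$, and $\epsilon$ degree $-1/2$. Supercommutators raise this degree by one. The associated graded Poisson superalgebra is $\tP\oplus\epsilon\tP$, and $\gr\phi=\varphi$. The lemma follows.
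\end{proof}

For $f\in\gr_jM_{2w+1}$, let $\sigma_w(f)\in\tP$ be the part of $\varphi(f)$ with $w$ brackets and no $\epsilon$. By \eqref{eq:lift}, these maps induce $\sigma:\cG^e\to\tP$. For $u\in J_w$, write the part of $\varphi(u)$ with $w$ brackets as $\bar u+\epsilon\xi_u$. If $a\in S(V)$, then $\bar a=a$, and $\xi_a$ is the de Rham differential of $a$. The terms of $\varphi\{u,v\}$ with fewest brackets are $\{\epsilon\xi_u,\epsilon\xi_v\}=\xi_u\xi_v$. It follows that $\sigma$ sends \eqref{eq:product} to $\bar u_0\xi_{u_1}\cdots\xi_{u_{2e}}$, and that
\begin{equation}\label{eq:xiT}
\xi_{T(a,b,c)}=\{\xi_a\xi_b,\xi_c\}=\{\xi_b,\xi_c\}\xi_a-\{\xi_a,\xi_c\}\xi_b .
\end{equation}

Our goal is to show that, for $e\geq2$ and in the relevant multidegrees, $\sigma$ is injective on $\cG^e$.

\section{An algebra of closed forms}
\begin{definition}
Let $\Lambda(J)$ be the exterior algebra on odd symbols $du$, linear in $u\in J$. Let $\cZ=\bigoplus_m\cZ^m$ be its quotient by the ideal generated by the kernel of the map $\Lambda^2(J)\to P$, $du\,dv\mapsto\{u,v\}$. We identify $\cZ^2$ with $\{J,J\}$.
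\end{definition}

The rule $du\mapsto\xi_u$ defines a homomorphism $\sigma:\cZ\to\tP$. We also have
\[
2\{u,v\}\{u,v'\}=\{u,u,vv'\}-v\{u,u,v'\}-v'\{u,u,v\}\in J .
\]
So the class of \eqref{eq:product} in $\cG^e$ is alternating in $u_1,\ldots,u_{2e}$, and we obtain a surjection $\pi:J\ot\cZ^{2e}\to\cG^e$.

\begin{lemma}\label{lem:span}
For $m\geq2$, $\cZ^m$ is spanned by products $du\,da_2\cdots da_m$ with $a_i\in S(V)$, where either $u\in S(V)$, or $u=T(u',b,a)$ with $u'\in J$ and $a,b\in S(V)$. For $e\geq1$, the restriction of $\pi$ to $S(V)\ot\cZ^{2e}$ is surjective.
\end{lemma}
\begin{proof}
The first claim for $m=2$ is the description of $\{J,J\}$ given above. In general, apply it to successive pairs of factors. The second claim then follows from the Leibniz rule $\pi(u\ot da\,\alpha)=\pi(1\ot d(ua)\,\alpha)-\pi(a\ot du\,\alpha)$.
\end{proof}

Most elements of $\tP$ of low degree in the $\xi_x$ do not come from $\cZ$. The idea of the proof is that some of them nevertheless \emph{act} on $\cZ^{\geq4}$. We begin with $\{\xi_a,\xi_b\}$. For $a,b,u,v\in J$, let $g_{ab}(du\,dv)\in\cZ^2$ be the symmetric bilinear function of $a$ and $b$ such that
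\[
2g_{aa}(du\,dv)=dT(u,a,a)\,dv-dT(v,a,a)\,du+dT(u,v,a)\,da .
\]
By \eqref{eq:xiT}, we have $\sigma g_{ab}(du\,dv)=\{\xi_a,\xi_b\}\xi_u\xi_v$.

\begin{lemma}\label{lem:g}
For all $a,b,c,u,v\in J$:
\begin{enumerate}
\item $dT(a,b,c)\,dv=g_{bc}(da\,dv)-g_{ac}(db\,dv)$ in $\cZ^2$.
\item The element $g_{ab}(du\,dv)\,dc\in\cZ^3$ is alternating in $u,v,c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (1) is an identity in $\Lie(4)$, so we may take $a,b,c,v$ to be distinct generators. The map $\sigma$ sends the six-dimensional space $\Lie(4)\ot\QQ$ onto the span of the six independent elements of the form $\{\xi_a,\xi_b\}\xi_c\xi_v$. It is therefore injective there. Both sides of (1) have the same image, by \eqref{eq:xiT}.

For (2), it suffices to show that $g_{aa}(du\,dv)\,dv=0$. Expanding $\{\{a,b\},\{u,v\}\}$ in two ways shows that
\[
C(a,b,u,v):=dT(a,b,u)\,dv+du\,dT(a,b,v)+dT(u,v,a)\,db+da\,dT(u,v,b)
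\]
vanishes in $\cZ^2$. Put
\begin{align*}
z_1&=dT(v,a,a)\,du\,dv,& z_2&=dT(v,a,v)\,du\,da,\\
z_3&=dT(u,v,a)\,da\,dv,& z_4&=dT(v,a,u)\,da\,dv.
\end{align*}
The Jacobi identity gives $dT(u,a,v)\,da\,dv=z_3+z_4$. The vanishing of $C(v,a,u,a)\,dv$, $C(v,a,u,v)\,da$ and $C(v,a,v,a)\,du$ gives, respectively,
\[
z_1=z_3+2z_4,\qquad z_2=z_3-z_4,\qquad 2z_1=2z_2 .
\]
Thus $3z_4=0$, and $2g_{aa}(du\,dv)\,dv=z_3-z_1=0$.
\end{proof}

By (2), for $m\geq2$ there is a map $g_{ab}:\Lambda^m(J)\to\cZ^m$, computed by applying $g_{ab}$ to any two of the factors. For $m\geq4$ it descends to $\cZ^m$, because we can choose two factors away from a given quadratic relation.

Next, for $c\in J$, define $\partial_c:\Lambda^m(J)\to\cZ^{m-1}$ by $\partial_c(du\,dv)=-dT(u,v,c)$ if $m=2$, and by
\[
\partial_c(du_1\cdots du_m)=\sum_i(-1)^{i-1}g_{cu_i}(du_1\cdots\widehat{du_i}\cdots du_m)\qquad\text{if } m\geq3.
\]
By (1), whenever $\alpha$ and $\beta$ both have degree at least $2$,
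\begin{equation}\label{eq:leibniz}
\partial_c(\alpha\beta)=\partial_c(\alpha)\beta+(-1)^{\deg\alpha}\alpha\,\partial_c(\beta).
\end{equation}
Since $\partial_c$ kills the quadratic relations, it descends to $\cZ^m$ for $m\geq4$. We have $\sigma\partial_c(\alpha)=\{\xi_c,\sigma\alpha\}$.

\begin{definition}
A \emph{multiplier of order $t\geq0$} is a family of linear maps $\mu:\cZ^m\to\cZ^{m-t}$, for $m\geq t+4$, with the following property. For each $\alpha\in\cZ^{t+2}$ there is $z\in\cZ^2$ such that $\mu(\alpha\beta)=z\beta$ for all $\beta\in\cZ^{\geq2}$. Its parity is that of $t$.
\end{definition}

For example, $g_{ab}$ is a multiplier of order $0$.

\begin{lemma}\label{lem:mult}
The multipliers form a supercommutative algebra under composition. If $\mu$ is a multiplier of order $t$, then $[\partial_c,\mu]$ is a multiplier of order $t+1$.
\end{lemma}
\begin{proof}
A composite of multipliers is a multiplier, by applying the definition twice. Let $\mu,\mu'$ have orders $t,t'$, and let $z,z'$ correspond to $\alpha\in\cZ^{t+2}$ and $\alpha'\in\cZ^{t'+2}$. For any $\beta$ we have $\mu\mu'(\alpha'\alpha\beta)=zz'\beta=\mu'\mu(\alpha\alpha'\beta)$. This proves supercommutativity.

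Now let $\alpha=\alpha_0\,du\in\Lambda^{t+3}(J)$ and $\beta\in\Lambda^{\geq2}(J)$. Let $z_0$ and $z_1$ correspond under $\mu$ to $\alpha_0$ and $\partial_c\alpha$, and lift $z_0$ to $\Lambda^2(J)$. By \eqref{eq:leibniz},
\begin{align*}
\partial_c\mu(\alpha\beta)&=\partial_c(z_0\,du)\,\beta-z_0\,du\,\partial_c\beta,\\
(-1)^t\mu\partial_c(\alpha\beta)&=(-1)^tz_1\beta-z_0\,du\,\partial_c\beta.
\end{align*}
The difference has the required form.
\end{proof}

Let $\cS$ be the free supercommutative algebra on symbols $\langle a_1,\ldots,a_n\rangle$, $n\geq1$, multilinear in $a_i\in S(V)/R$. Such a symbol has parity $n$, degree $2-n$ and weight $n-1$. We call it \emph{short} if $n=1$, and \emph{long} otherwise. Let $\cS_0$ be the subalgebra generated by the short symbols. Let $\cS_{(s)}$ be spanned by the monomials with at least $s$ long factors. Define odd derivations of $\cS$ by $\partial_a\langle a_1,\ldots,a_n\rangle=\langle a,a_1,\ldots,a_n\rangle$.

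To a long symbol we attach the multiplier $[\partial_{a_1},\ldots,\partial_{a_{n-2}},g_{a_{n-1}a_n}]$. A monomial of degree $m\geq4$ is \emph{evaluated} by replacing each short symbol $\langle a\rangle$ with $da$, and applying to their product the multipliers attached to the long symbols. By Lemma \ref{lem:mult} this defines $\ev:\cS^m\to\cZ^m$ for $m\geq4$. By construction, $\ev\partial_a=\partial_a\ev$ in degrees $m\geq5$. Also $\sigma\ev$ is the restriction of the homomorphism
\begin{equation}\label{eq:iota}
\cS\to\tP,\qquad\langle a_1,\ldots,a_n\rangle\mapsto\{\xi_{a_1},\ldots,\xi_{a_n}\}.
\end{equation}

\begin{proposition}\label{prop:ev}
The map $\ev:\cS^m\to\cZ^m$ is surjective for $m\geq4$.
\end{proposition}
\begin{proof}
We induct on the weight, using Lemma \ref{lem:span}. Weight zero is clear. Let $u=T(u',b,a)$ and $\alpha=da_2\cdots da_m$. By Lemma \ref{lem:g}(1),
\[
du\,\alpha=-\partial_a(du'\,db\,\alpha)+\sum_i\pm g_{aa_i}(du'\,db\,da_2\cdots\widehat{da_i}\cdots da_m).
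\]
The arguments on the right have smaller weight. The image of $\ev$ is stable under $g_{aa_i}$, and under $\partial_a$ in degrees $m\geq5$.
\end{proof}

\section{Relations among the symbols}
Let $\Lambda$ be the exterior algebra over $R$ on the $\xi_x$, each of \emph{internal degree} $1$, and let $\Omega=S(V)\ot\Lambda$. We define a complex of free $\Lambda$-modules
\[
\cW=\big(\cW^0\xrightarrow{\,Q\,}\cW^1\big),\qquad Qy_x=\xi_x\theta,\quad Q\eta_x=0 .
\]
Here $\cW^0$ has a basis of even elements $y_x$ of internal degree $0$ and odd elements $\eta_x$ of internal degree $1$. The module $\cW^1$ is generated by an even element $\theta$ of internal degree $-1$ and multidegree $0$. The differential $Q$ is odd.

Put $H=\ker Q$. Recall the Cartan resolution
\[
\cdots\to\Gamma^3V\ot\Lambda\to\Gamma^2V\ot\Lambda\to V\ot\Lambda\to\Lambda\to R\to 0,
\]
where $\Gamma^i$ denotes divided powers. It shows that $\operatorname{coker}Q=R\theta$, and that $H$ has a free resolution whose $i$th term is generated in internal degree $i+1$. Since $6$ is invertible, $H$ is generated by the $\eta_x$ and the symmetric expressions $\beta(x,x')=\xi_xy_{x'}+\xi_{x'}y_x$, with defining relations
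\begin{equation}\label{eq:Hrel}
\xi_c\beta(a,b)+\xi_a\beta(b,c)+\xi_b\beta(c,a)=0,\qquad a,b,c\in X.
\end{equation}

\begin{definition}
A \emph{shape} is a functor $\Phi=\bigotimes_{n\geq2}S^{t_n}\Lie_n$ on $\Lambda$-modules, with almost all $t_n$ zero. It has $s=\sum t_n$ \emph{factors}, $N=\sum nt_n$ \emph{letters}, and \emph{weight} $w=N-s$. Let
\[
\cT=\bigoplus_\Phi S(V)\ot\Phi(H).
\]
An element of $\cT$ of weight $w$ and internal degree $r$ has \emph{degree} $m=r-2w$. We write $\cT^m_s$ for the part of degree $m$ with $s$ factors.
\end{definition}

Since $N\leq2w$, we always have
\begin{equation}\label{eq:margin}
r\geq N+m .
\end{equation}
If we rename $x$ and $\xi_x$ as $y_x$ and $\eta_x$ inside brackets, then $\tP=\bigoplus_\Phi\QQ\ot S(V)\ot\Phi(\cW^0)$. The inclusion $H\subset\cW^0$ thus gives a map $\kappa:\cT\to\tP$.

Let $\delta:\Omega\to S(V)\ot\cW^0$ be the even derivation with $\delta x=y_x$ and $\delta\xi_x=\eta_x$. For $a\in S(V)$, the element $\eta_a:=\delta\xi_a$ lies in $S(V)\ot H$. Define an $S(V)$-algebra map
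\[
\tau:S(V)\ot\cS\to\cT,\qquad\langle a\rangle\mapsto\xi_a,\quad\langle a_1,\ldots,a_n\rangle\mapsto[\eta_{a_1},\ldots,\eta_{a_n}]\quad(n\geq2).
\]
Let $f$ be a monomial with $s$ long factors. By the Leibniz rule, its image under \eqref{eq:iota} is $\kappa\tau(f)$ plus terms with more than $s$ factors.

We also use $\eta_a$ for the odd generators of the free $\cS_0$-module $H_0=\cS_0\ot(S(V)/R)$, and put $\delta(\langle a\rangle\langle b\rangle)=\langle a\rangle\eta_b-\langle b\rangle\eta_a$. We extend long symbols to $\cS_0$-multilinear functions on $H_0$ by $\langle\eta_{a_1},\ldots,\eta_{a_n}\rangle=\langle a_1,\ldots,a_n\rangle$. Finally, let
\[
\rho(a,b,c)=\langle ab\rangle\langle c\rangle+\langle bc\rangle\langle a\rangle+\langle ca\rangle\langle b\rangle .
\]

\begin{lemma}\label{lem:kernel}
In positive degrees, $\tau$ is surjective, and its kernel agrees with the ideal generated by the following elements:
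\begin{enumerate}
\item[(K1)] $1\ot\langle ab\rangle-a\ot\langle b\rangle-b\ot\langle a\rangle$;
\item[(K2)] $\Theta(\eta_{a_1},\ldots,\eta_{a_n})$, where $\Theta$ is a multilinear identity between right-normed Lie monomials, written with long symbols and Koszul signs;
\item[(K3)] $\langle\eta_{a_1},\ldots,\eta_{a_{n-1}},\delta\rho(a,b,c)\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quotient by this ideal is $S_\Omega(\bigoplus_{n\geq2}\Lie_nH')$, where $H'$ is the $\Omega$-module generated by the $\eta_a$, modulo all $\delta\rho$. Here we use that, given (K2), any entry of a symbol can be moved to the last place. In $H'$ put
\[
\beta(a,b)=\eta_{ab}-a\eta_b-b\eta_a,\qquad\gamma(a,b,c)=\beta(ab,c)-a\beta(b,c)-b\beta(a,c).
\]
Both expressions are symmetric. The relation $\delta\rho(a,b,c)=0$ is \eqref{eq:Hrel}, now for all $a,b,c\in S(V)$. Take this relation for $(ab,c,c')$, and subtract $a$ times the one for $(b,c,c')$ and $b$ times the one for $(a,c,c')$. The result is
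\[
\xi_{c'}\gamma(a,b,c)+\xi_c\gamma(a,b,c')=0.
\]
So $\xi_{c'}\gamma(a,b,c)$ is skew in $c',c$ and symmetric in $b,c$, and therefore vanishes.

Every monomial of positive degree has a short factor, so we may replace $H'$ by $H'/(\gamma)$. There $\beta$ is a derivation in each argument, so $H'/(\gamma)$ is generated by the $\eta_x$ and $\beta(x,x')$. The presentation \eqref{eq:Hrel} then shows that the natural map $H'/(\gamma)\to S(V)\ot H$ is an isomorphism.
\end{proof}

Let $\cN\subset\cS$ be spanned by the homogeneous $f$ such that $\ev(ff')=0$ whenever $ff'$ has degree at least $4$. It suffices to test this on $f'\in\cS_0$, because long symbols act by multipliers. Clearly $\cN$ is an ideal. It is stable under $\partial_a$, since $\ev(\partial_a(f)f')=\partial_a\ev(ff')\mp\ev(f\,\partial_af')$.

\begin{lemma}\label{lem:null}
We have $\rho(a,b,c)\in\cN$. The elements {\rm(K3)} lie in $\cN+\cS_{(2)}$. So does the product of an element {\rm(K2)} of length $n$ with any $n+1$ short symbols.
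\end{lemma}
\begin{proof}
We have $\{ab,c\}+\{bc,a\}+\{ca,b\}=0$, so $\rho\in\cN$. Modulo $\cS_{(2)}$, the element (K3) equals $\partial_{a_1}\cdots\partial_{a_{n-1}}\rho$, which also lies in $\cN$.

For (K2), let $\omega=\langle a\rangle\langle b\rangle$ and $\bar\omega=\{a,b\}$, and consider the even derivation $\nabla_\omega=\langle a\rangle\partial_b-\langle b\rangle\partial_a$ of $\cS$. The derivation $\ad\bar\omega$ of $J$ acts on $\cZ$. By Lemma \ref{lem:g}(1), its action on $\cZ^{\geq4}$ is $\alpha\mapsto\partial_a(db\,\alpha)-\partial_b(da\,\alpha)$. Since $g_{ab}=g_{ba}$, it follows that $\ev\nabla_\omega=\ad(\bar\omega)\ev$.

Given $\omega_1,\ldots,\omega_n$ of this form, put
\[
h=\nabla_{\omega_1}\cdots\nabla_{\omega_{n-1}}\omega_n\in\cS^2,\qquad z=\{\bar\omega_1,\ldots,\bar\omega_n\}\in\cZ^2.
\]
We claim that $\ev(hf)=zf$ for all $f\in\cS_0^{\geq2}$, where on the right $\langle a\rangle$ is read as $da$. This is clear for $n=1$. Suppose it holds for $h$. Each term of $\nabla_\omega f$ is a symbol of length two times an element of $\cS_0^{\geq2}$. So Lemma \ref{lem:g}(1) gives $\ev(h\nabla_\omega f)=z\ad(\bar\omega)(f)$. Therefore
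\[
\ev(\nabla_\omega(h)f)=\ad(\bar\omega)(zf)-z\ad(\bar\omega)(f)=\{\bar\omega,z\}f,
\]
which proves the claim.

Now $h\equiv\langle\delta\omega_1,\ldots,\delta\omega_n\rangle$ modulo $\cS_{(2)}$, and the elements $z$ satisfy all Lie identities. Hence $\Theta(\delta\omega_1,\ldots,\delta\omega_n)\in\cN+\cS_{(2)}$. To finish, we apply the identity
\[
2\langle a\rangle\langle b\rangle\eta_c=\langle a\rangle\,\delta(\langle b\rangle\langle c\rangle)-\langle b\rangle\,\delta(\langle a\rangle\langle c\rangle)-\langle c\rangle\,\delta(\langle a\rangle\langle b\rangle)
\]
to each of the $n$ entries of $\Theta$ in turn. Each step uses two short symbols and returns one, so $n+1$ of them are enough.
\end{proof}

For $m\geq4$ and $e\geq2$, put $\cZ^m_{(s)}=\ev(\cS^m_{(s)})$ and $\cG^e_{(s)}=\pi(S(V)\ot\cZ^{2e}_{(s)})$. By Lemma \ref{lem:span} and Proposition \ref{prop:ev}, these are filtrations starting with all of $\cZ^m$ and $\cG^e$. They are finite in each weight.

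\begin{proposition}\label{prop:surj}
For $e\geq2$ and $m\geq4$ there are well-defined surjections
\begin{align}
\cT^{2e}_s&\to\cG^e_{(s)}/\cG^e_{(s+1)},&\tau(a\ot f)&\mapsto\pi(a\ot\ev f),\label{eq:surjG}\\
\cT^{m-1}_s&\to\cZ^m_{(s)}/\cZ^m_{(s+1)},&\tau(a\ot f)&\mapsto\ev(\langle a\rangle f).\label{eq:surjZ}
\end{align}
The composite of \eqref{eq:surjG} with the $s$-factor component of $\sigma$ is $\kappa$.
\end{proposition}
\begin{proof}
We check the relations of Lemma \ref{lem:kernel}. A monomial of degree at least $3$ with a long factor of length $n$ has at least $n+1$ short factors. So Lemma \ref{lem:null} handles (K2) and (K3), for both maps.

Under \eqref{eq:surjZ}, a multiple of (K1) goes to the evaluation of a multiple of $\rho$, which is zero. For \eqref{eq:surjG}, let $f$ have degree $2e-1$. By the definition of a multiplier, $\ev(f\langle a\rangle)=z\,da$, with $z\in\cZ^{2e-1}$ independent of $a$. So (K1) follows from the Leibniz rule in $P$. The last assertion follows from \eqref{eq:iota}.
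\end{proof}

\section{Torsion and the homology of symmetric groups}
Every shape $\Phi$ with $N$ letters has the form $\cP\ot_{S_N}(-)^{\ot N}$, where $\cP$ is an $RS_N$-module which is free of finite rank over $R$. For any functor $\Phi$ of this form, put
\[
\LL\Phi=\cP\ot^{\LL}_{RS_N}\cW^{\ot N},
\]
computed with a resolution of $\cP$ by free modules of finite rank. This is a bounded above complex of finitely generated free $\Lambda$-modules, with generators of internal degree at most $N$. We have $\LL(\Phi\ot\Phi')\simeq\LL\Phi\ot_\Lambda\LL\Phi'$. We write $H^i(E)_r$ for the cohomology of a complex $E$ in internal degree $r$. The next lemma is a Castelnuovo--Mumford regularity estimate.

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item We have $H^i(\LL\Phi)_r=0$ if $i>0$ and $r+i\geq N$. For $r>N$, the map $\Phi(H)_r\to H^0(\LL\Phi)_r$ is an isomorphism.
\item Let $K$ be a complex of free $\Lambda$-modules in cohomological degrees at most $-l$, with generators of internal degree at most $N'$. Then $H^i(K\ot\LL\Phi)_r=0$ if $i+l>0$ and $r+i+l\geq N+N'$.
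\item In positive degrees, the kernel of $\kappa:\cT\to\tP$ is the torsion submodule.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H^\bullet$ be the free resolution of $H$ from Section 4. All generators of $H^\bullet$ and of $\cW$ satisfy $r+i\leq1$. The cone of $H^\bullet\to\cW$ is quasi-isomorphic to $R\theta$, for which $r+i=0$. Replacing one factor at a time, we see that the cone of $(H^\bullet)^{\ot N}\to\cW^{\ot N}$ has cohomology only where $r+i\leq N-1$.

This remains true after applying $\cP\ot^{\LL}_{RS_N}-$. The complex $\cP\ot^{\LL}_{RS_N}(H^\bullet)^{\ot N}$ lies in degrees $i\leq0$, and its $H^0$ is $\Phi(H)$. The long exact sequence gives (1). Claim (2) follows from (1) by filtering $K$ by its terms. Over $\QQ$ we have $\LL\Phi\simeq\Phi(\cW)$, so (3) follows from (1) and \eqref{eq:margin}.
\end{proof}

The following lemma is what makes all primes $p\geq5$ behave alike. The homology in question is determined in \cite{AM}, but the bound we need has a short proof.

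\begin{lemma}\label{lem:lie}
For $n\geq2$ and $j\leq n$, we have $H_j(S_n,\Lie(n))=0$.
\end{lemma}
\begin{proof}
If $p\nmid n$, the Dynkin idempotent shows that $\Lie(n)$ is projective. Its coinvariants vanish, so all its homology does.

Let $p\mid n$, and argue by induction on $n$. The multilinear part of the Chevalley--Eilenberg complex of the free Lie algebra is an exact sequence
\[
0\to C_n\to\cdots\to C_2\to\Lie(n)\to0.
\]
Here $C_s$ is a sum over the partitions of $n$ into $s$ parts $n_i$. Each summand is induced from $\bigotimes\Lie(n_i)$, with equal factors permuted with signs. It suffices to show that such a summand has no homology in degrees at most $n-s+2$.

Suppose exactly $t$ of the parts equal $1$. By induction, the homology vanishes below degree $(n-t)+(s-t)+c_t$, where $c_t$ is the lowest degree in which $H_*(S_t,\sgn)$ is nonzero. So we are done if $2(s-t)+c_t\geq3$, and in particular if $s-t\geq2$.

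For $t\geq2$, the group $H_j(S_t,\sgn)$ vanishes for $j=0$, and is a summand of the $j$th homology of the alternating group. By Schur's theorem, the first and second integral homology of alternating groups involve only the primes $2$ and $3$. Hence $c_t\geq3$. The only remaining partition is $(n-1,1)$. Its summand has no homology at all, because $p\nmid n-1$.
\end{proof}

\begin{proposition}\label{prop:squarefree}
Let $\Phi$ be a shape with $N$ letters. In square-free multidegrees:
\begin{enumerate}
\item the complex $\Phi(\cW)$ consists of free $R$-modules;
\item $H^i(\Phi(\cW))_r=0$ if $i>0$ and $r+i\geq N$;
\item $\Phi(H)_r\cong H^0(\Phi(\cW))_r$ if $r>N$, and so this module is torsion-free.
\end{enumerate}
\end{proposition}
\begin{proof}
A square-free multidegree can only be a sum of square-free ones, so we discard all other multidegrees throughout. Consider a generator of $\cW^{\ot n}$ containing $i$ copies of $\theta$. Its remaining letters are distinct, so its stabilizer is $S_i$. The module $\Lie(n)$ is free over $S_{n-1}$, so only $i=n$ contributes higher homology. Thus $\Lie_n(\cW)$ is a complex of free modules, quasi-isomorphic to the cone of
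\[
K_n:=\Lambda\ot\big(\Lie(n)\ot^{\LL}_{RS_n}R\theta^{\ot n}\big)\longrightarrow\LL\Lie_n.
\]
Since $\theta$ is even and $\theta^{\ot n}$ has cohomological degree $n$, Lemma \ref{lem:lie} shows that $K_n$ is homotopy equivalent to a complex in degrees at most $-1$.

Let $\Psi=\bigotimes_n\Lie_n^{\ot t_n}$. Then $\Psi(\cW)$ is built from $\LL\Psi$ and from complexes $K\ot\LL\Psi'$. Here $K$ is a nonempty tensor product of complexes $K_n[1]$, and $\Psi'$ is the product of the other factors. Apply Lemma \ref{lem:reg}(1) to $\LL\Psi$, and Lemma \ref{lem:reg}(2), with $l=2$, to the other pieces. This gives (2) and (3) for $\Psi$.

Finally, $\Phi$ is obtained from $\Psi$ by taking coinvariants of $G=\prod_nS_{t_n}$. Since $\Lie_n(R\theta)=0$, every factor contains a letter $y_x$ or $\eta_x$. These letters are distinct, so $\Psi(\cW)$ is a bounded complex of free $RG$-modules. Such a complex is split exact in all degrees from $i$ on, if it is exact in those degrees. So the assertions pass to coinvariants.
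\end{proof}

To allow repeated variables, we need one more result on $\Lie(n)$.

\begin{theorem}[\cite{ES}]\label{thm:ES}
Let $n=pn'$ with $p\nmid n'$. Over $\overline{\FF}_p$, there is an exact sequence of $S_n$-modules
\[
0\to\Lie(n)\to E\to\operatorname{Ind}_{S_{n'}\wr S_p}^{S_n}\Lie(n')^{\ot p}\to0
\]
with $E$ projective.
\end{theorem}

\begin{lemma}\label{lem:split}
Let $\Phi$ be $\Lie_n$ with $2\leq n<p(p-2)$, or $S^p\Lie_n$ with $2\leq n\leq p-2$. Then $\LL\Phi$ is homotopy equivalent to a direct sum $E'\oplus E''$ of complexes of free $\Lambda$-modules. Here $E'$ lies in degrees $i\geq0$, and $E''$ lies in degrees $i<0$ and has generators of internal degree at most $N$.
\end{lemma}
\begin{proof}
Let $U$ be the $R$-span of the $y_x$, $\eta_x$ and $\theta$. Put $\overline E=\LL\Phi\ot_\Lambda R=\cP\ot^{\LL}_{RS_N}U^{\ot N}$. We first show that $H^0(\overline E)$ is torsion-free. It is the sum over $i$ of the groups
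\[
h_i=H_i\big(S_N,\cP\ot(U^{\ot N})_i\big),
\]
where $(U^{\ot N})_i$ is the part of degree $i$ in $\theta$. Let $j>0$, and take trivial or sign coefficients. Recall that the $j$th homology of $S_p$ over $R$ vanishes unless $j\equiv-1\pmod{p-1}$. Over $\FF_p$, it vanishes unless $j\equiv-1$ or $0$.

If $\Phi=\Lie_n$ and $p\nmid n$, then $\cP$ is projective and there is no torsion.

If $\Phi=S^p\Lie_n$, then we are computing the homology of $S_p$ in $\Lie_n(U)^{\ot p}$. Choose a homogeneous basis of $\Lie_n(U)$. Torsion can come only from the tensors $u^{\ot p}$, with $u$ in this basis. The $\theta$-degree $i'$ of $u$ is at most $n-1\leq p-3$. So $i=pi'\equiv i'\not\equiv-1\pmod{p-1}$, and there is no torsion.

If $\Phi=\Lie_n$ and $n=pn'$, then $n'\leq p-3$. By Theorem \ref{thm:ES}, for $j\geq1$ the $j$th homology modulo $p$ agrees with $H_{j+1}(S_p,\Lie_{n'}(U)^{\ot p}\ot\FF_p)$. Again only the tensors $u^{\ot p}$ contribute. Now $u$ has $\theta$-degree $i'\leq\max(1,n'-1)\leq p-4$. If $h_i\neq0$ for some $i>0$, then $i=pi'$ and $i'+1\equiv-1$ or $0\pmod{p-1}$, which is impossible. Torsion in $h_0$ would give nonzero homology modulo $p$ for $j=1$, which is impossible as $p-1\geq4$.

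Since $\Lambda$ is a local ring, we may replace $\LL\Phi$ by a minimal complex $E$, which is a direct summand of it. The differential of $\overline E$ is then divisible by $p$. As $H^0(\overline E)$ is torsion-free, the map $\overline E^{-1}\to\overline E^0$ is zero. As $H^{-1}(\overline E)$ is torsion, the map $\overline E^{-2}\to\overline E^{-1}$ is surjective over $\QQ$. By Nakayama's lemma, so is $E^{-2}\to E^{-1}$. Hence the differential $E^{-1}\to E^0$ vanishes.
\end{proof}

\begin{proposition}\label{prop:range}
Let $\Phi$ be a shape of weight at most $p(p-2)-2$, with $N$ letters. Then $\Phi(H)_r$ is torsion-free for $r>N$, in all multidegrees.
\end{proposition}
\begin{proof}
For $t<p^2$, the subgroup $S_p^{\lfloor t/p\rfloor}$ has index prime to $p$ in $S_t$. So $\Phi$ is a direct summand of a tensor product of functors $\Lie_n$ and $S^p\Lie_n$ of the same total weight. The bound on the weight ensures that Lemma \ref{lem:split} applies to each of them. We may therefore assume that $\Phi=\bigotimes_j\Phi_j$, with $\LL\Phi_j\simeq E_j'\oplus E_j''$.

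Expand $\LL\Phi\simeq\bigotimes_j(E'_j\oplus E''_j)$. A summand involving $E_j''$ is, up to homotopy, a summand of $E_j''\ot\bigotimes_{j'\neq j}\LL\Phi_{j'}$. By Lemma \ref{lem:reg}(2) with $l=1$, it has no $H^0$ in internal degrees $r>N$. Thus $\Phi(H)_r\cong H^0(\bigotimes_jE_j')_r$. The complex $\bigotimes_jE_j'$ starts in degree $0$, so this is a submodule of a free $R$-module.
\end{proof}

\section{The ideals $M_k$}
\begin{proposition}\label{prop:M}
Let $w_0=\lfloor(k-1)/2\rfloor$. Fix a multidegree, and assume that it is square-free or that $k\leq2p(p-2)$. In this multidegree, for all $j\geq k-1$, we have $\gr_jM_k=\cF^{w_0}P_j$, and $P_j/\gr_jM_k$ is torsion-free.
\end{proposition}
\begin{proof}
The module $P_j/\cF^{w_0}P_j$ is filtered with quotients $\cG^e_w$, where $w<w_0$ and $e=j-2w\geq2$. If $k\leq2p(p-2)$, then $w\leq p(p-2)-2$. By \eqref{eq:margin} and Proposition \ref{prop:squarefree} or \ref{prop:range}, the corresponding part of $\cT^{2e}$ is torsion-free. So $\kappa$ is injective on it, by Lemma \ref{lem:reg}(3). By Proposition \ref{prop:surj}, the maps \eqref{eq:surjG} are isomorphisms, and $\sigma$ is injective on $\cG^e_w$. In particular, $P_j/\cF^{w_0}P_j$ is torsion-free.

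We have $\cF^{w_0}P_j\subset\gr_jM_k$ by \eqref{eq:lift}. Conversely, suppose that $f\in\gr_jM_k$ lies in $\cF^wP_j$ for some $w<w_0$. Then $\sigma_w(f)=0$ by Lemma \ref{lem:model}, so $f\in\cF^{w+1}P_j$. By induction, $f\in\cF^{w_0}P_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}, and of Theorem \ref{thm:multilinear} for $M_k$]
The filtration $F$ is finite in each multidegree. The graded pieces of $A/M_k$ are $P_j$ for $j\leq k-2$, and $P_j/\gr_jM_k$ for $j\geq k-1$. All of them are torsion-free over $\ZZ_{(p)}$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:codim} and \ref{cor:hilbert}]
As there is no $p$-torsion, we only have to compute ranks. By Witt's formula and the PBW theorem, $\Pi$ is the character of $P$, with $t$ counting brackets. The same formula gives the supercharacter of the free Poisson superalgebra on any superspace, once $\psi_d$ is replaced by the corresponding power sum.

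Let $q$ record the internal degree. For the span of the $y_x$, $\eta_x$ and $\theta$, the power sum is $(1-q^d)\psi_d+q^{-d}$. Dividing by the value at $V=0$ removes the polynomial algebra on $\theta$. Hence $\Xi$ is the supercharacter of $\bigoplus_\Phi S(V)\ot\Phi(\cW)\ot\QQ$.

In even internal degree, parity agrees with cohomological degree. By Lemma \ref{lem:reg}(1) and the proof of Proposition \ref{prop:M}, the character of $\cG^e_w$ is therefore the Euler characteristic $[t^wq^{2w+2e}]\,\Xi$. Summing over the graded pieces gives Corollary \ref{cor:hilbert}.

The multilinear parts of $\Pi$ and $\Xi$ are
\[
\prod_{i=1}^{n-1}(1+it)\qquad\text{and}\qquad\Big(\frac{1-q}{1-t/q}\Big)^n\prod_{i=1}^{n-1}(1+it).
\]
Extracting coefficients gives the formula in Corollary \ref{cor:codim}. Each sum of binomial coefficients over $j$ is asymptotic to $2^{n-1}$, and $\mathsf{s}_w\sim n^{2w}/(2^ww!)$. So the terms with $w=w_0-1$ and $i=0$ dominate.
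\end{proof}

\section{The Lie ideals $L_k$}
In this section, we work in the multilinear part of $A$, $P$ and $\cZ$. Fix a generator $x_0\in X$. For $x\neq x_0$, let $A^x$ be the multilinear part of the free algebra on $X\setminus\{x\}$.

\begin{lemma}\label{lem:root}
The map $\bigoplus_{x\neq x_0}A^x\to A$, $(a_x)\mapsto\sum[x,a_x]$, is injective. For all $w$ and $j$, it maps $\bigoplus(A^x\cap M_{2w+1}\cap F^j)$ onto $L_{2w+2}\cap F^{j+1}$.
\end{lemma}
\begin{proof}
The part of $P$ which is linear in $x_0$ is a free module over the free Poisson algebra on $X\setminus\{x_0\}$, with basis the brackets $\{x_1,\ldots,x_l,x_0\}$. Comparing the longest such brackets, we see that $(f_x)\mapsto\sum\{x,f_x\}$ is injective. So our map is injective, and $\sum[x,a_x]\in F^{j+1}$ if and only if all $a_x\in F^j$.

By the Jacobi identity, $L_{2w+2}$ is spanned by elements $[a,b]$, where $b\in L_{2w+1}$ contains $x_0$. By \eqref{eq:cyclic}, these lie in $\sum_{x\neq x_0}[x,M_{2w+1}]$. The reverse inclusion is Theorem \ref{thm:BJ}.
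\end{proof}

\begin{lemma}\label{lem:Zinj}
For $m\geq4$, the map $\sigma$ is injective on the multilinear part of $\cZ^m$.
\end{lemma}
\begin{proof}
Let $D$ be the odd derivation of $S(V)\ot\Phi(\cW)$ which sends $x$ to $\xi_x$ and $y_x$ to $\eta_x$, and kills $\xi_x$, $\eta_x$ and $\theta$. It anticommutes with $Q$ and raises the internal degree by one. It is exact on the multilinear part, where each variable contributes an acyclic two-term tensor factor. It also kills all $\xi_a$ and $\eta_a$. By Proposition \ref{prop:squarefree}, we may identify $\cT$ with the $Q$-cocycles of cohomological degree zero, in all positive degrees. Then $D\tau(a\ot f)=\tau(1\ot\langle a\rangle f)$.

So the composite of \eqref{eq:surjZ} with the $s$-factor component of $\sigma$ is $\kappa D$. It suffices to show that \eqref{eq:surjZ} kills every $y\in\cT_s^{m-1}$ with $Dy=0$. We may assume that $y$ has a single shape, and internal degree $r\geq N+3$.

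By exactness of $D$, we can write $y=Dy_0$ and $Qy_i=Dy_{i+1}$, where $y_i$ has cohomological degree $i$ and internal degree $r-1-i$. The process stops, since the complex is bounded. For $i>0$, the $Q$-cohomology vanishes in these bidegrees, by Proposition \ref{prop:squarefree}(2). Correcting the $y_i$ from the top down, we may assume that $Qy_0=0$. Then $y_0\in\cT^{m-2}$, so $y$ is a sum of elements $\tau(1\ot\langle a\rangle f)$. These are killed by \eqref{eq:surjZ}, because $\langle1\rangle=0$.
\end{proof}

The case $w=0$ of the next proposition is the multilinear form of a theorem of \cite{FS}.

\begin{proposition}\label{prop:LM}
In the multilinear part, $L_{2w+2}\cap M_{2w+3}=L_{2w+3}$ for all $w\geq0$.
\end{proposition}
\begin{proof}
Put $Y^e=(L_{2w+2}\cap F^{2w+1+e})+L_{2w+3}$. The left side lies in $Y^1$, and $Y^e=L_{2w+3}$ for large $e$. So it suffices to prove that $Y^e\cap M_{2w+3}\subset Y^{e+1}$ for $e\geq1$.

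Let $u\in J_{w'}$ and $f\in\cG^e_{w''}$, with $w'+w''=w$. Choose lifts $\tilde u\in M_{2w'+1}$ and $\tilde f\in M_{2w''+1}\cap F^{2w''+e}$. By \eqref{eq:oddodd} and \eqref{eq:lift}, the class $(u,f)$ of $[\tilde u,\tilde f]$ in $Y^e/Y^{e+1}$ does not depend on the lifts. These classes span $Y^e/Y^{e+1}$, by Lemma \ref{lem:root} and Proposition \ref{prop:M}. We claim that
\[
du_0\cdots du_{2e+1}\mapsto\big(u_0,\ u_1\{u_2,u_3\}\cdots\{u_{2e},u_{2e+1}\}\big)
\]
defines a map $\lambda$ from the weight $w$ part of $\cZ^{2e+2}$ to $Y^e/Y^{e+1}$.

The expression is alternating in $u_2,\ldots,u_{2e+1}$, and kills the quadratic relations in those places. For the other two places, let $\omega$ be a product of $e$ brackets, of weight $w''$. Its class in $\cG^e_{w''}$ equals that of $\{v_1,v_2\{v_3,v_4\}\cdots\}$, where the $v_i$ are its entries. So by \eqref{eq:oddodd} it has a lift $\tilde\omega\in L_{2w''+2}$. Theorem \ref{thm:BJ} then gives $(u,\omega)=0$ for every $u$.

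Since $u_1\{u_2,u_3\}+u_2\{u_1,u_3\}=\{u_1u_2,u_3\}$, this proves skew symmetry in $u_1,u_2$. Skew symmetry in $u_0,u_1$ follows from
\[
[\tilde u_0,\tilde u_1\tilde\omega]+[\tilde u_1,\tilde\omega\tilde u_0]=[\tilde u_0\tilde u_1,\tilde\omega]\in L_{2w+3}.
\]
So $\lambda$ is well defined and surjective.

Now let $a\in Y^e\cap M_{2w+3}$, with class $\lambda(\zeta)$. The sum of commutators $[\tilde u,\tilde f]$ representing $\lambda(\zeta)$ then lies in $M_{2w+3}+F^{2w+2+e}$. Its image in $P_{2w+1+e}$ therefore lies in $\gr_{2w+1+e}M_{2w+3}$, and is killed by $\sigma_w$, by Lemma \ref{lem:model}. But the value of $\sigma_w$ on this image is $\sigma(\zeta)$. By Lemma \ref{lem:Zinj}, $\zeta=0$, so $a\in Y^{e+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multilinear} for $L_k$]
The module $A/L_2$ is free, with a basis of cyclic words. Lemma \ref{lem:root} gives
\[
L_2/L_{2w+2}\cong\bigoplus_{x\neq x_0}A^x/(A^x\cap M_{2w+1}),
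\]
which is torsion-free by Section 6. So $A/L_{2w+2}$ is torsion-free. By Proposition \ref{prop:LM}, $B_{2w+2}$ embeds in $A/M_{2w+3}$, and so is torsion-free. Hence $A/L_{2w+3}$ is torsion-free as well.
\end{proof}

\section{Open questions}
Our arguments say nothing about the primes $2$ and $3$. Both are inverted in Lemma \ref{lem:g}, and Lemma \ref{lem:lie} fails for them.

\begin{question}
What is the $2$- and $3$-primary torsion in the multilinear parts of $A_n(\ZZ)/L_k$ and $A_n(\ZZ)/M_k$?
\end{question}

We also make no claim about $A_n(\ZZ)/M_k$ outside the range of Theorem \ref{thm:range}, apart from its multilinear part. That bound is the limit of our method: the congruences in the proof of Lemma \ref{lem:split} acquire solutions in weight $p(p-2)-1$. On the other hand, the surjections of Proposition \ref{prop:surj} exist in all weights and multidegrees.

\begin{question}
Are the maps \eqref{eq:surjG} always isomorphisms? If so, can the $p$-torsion of $A_n(\ZZ)/M_k$ be expressed, for all $k$, through the homology of symmetric groups?
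\end{question}

Finally, the restriction to multilinear degrees is necessary for the Lie ideals, since $B_2$ already has torsion coming from integral de Rham cohomology \cite{BEJKL}.

\begin{question}
For $k$ in the range of Theorem \ref{thm:range}, is the $p$-torsion of $B_k$ described by the cohomology of the differential $D$ of Section 7?
\end{question}

\end{document}
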